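\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\M{\EuScript{M}}
\def\R{\EuScript{R}}
\def\V{\EuScript{V}}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\ww{{\bf w}}
\def\zz{{\bf z}}
\DeclareMathOperator{\EE}{\mathbf{Exp}}

\begin{document}

\title{Shallow Packings via Nearest Consistent Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ezra's Shallow Packing Lemma.
Let $\V\subseteq\{0,1\}^n$ be a set system whose projection onto any $m$ indices has
$O(m^{d_1}\ell^{d-d_1})$ vectors of length at most $\ell$, for all $1\le \ell\le m$.
The lemma states that vectors of $\V$ with lengths at most $k$ and pairwise distances above $\delta$,
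where $k\ge\delta/2$, number only $O(n^{d_1}k^{d-d_1}/\delta^d)$.
Earlier proofs build on Haussler's analysis of the unit distance graph.
Ours uses neither this graph nor the VC-dimension.
We recover an unknown vector of $\V$ from random samples of doubling size, each time moving
to the nearest vector that agrees with the new sample.
A double-sampling estimate shows that the bound on the expected error halves at each step.
The only tools are the inequalities of Markov and Jensen, and Haussler's Packing Lemma is obtained as a special case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\V\subseteq\{0,1\}^n$ be the collection of indicator vectors of a set system on $[n]=\{1,\ldots,n\}$.
For $I\subseteq[n]$, we write $\vv_{|_I}$ for the vector formed by the coordinates of $\vv$ that lie in $I$,
and call $\V_{|_I}=\{\vv_{|_I}\mid \vv\in\V\}$ the \emph{projection} of $\V$ onto $I$.
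There are two standard ways to measure how rich these projections are.

\begin{definition}[Primal Shatter Dimension~\cite{Mat-99}]
The system $\V$ has \emph{primal shatter dimension} $d$ if, for some constant $C$,
every nonempty $I\subseteq[n]$ satisfies $|\V_{|_I}|\le C|I|^d$.
\end{definition}

\begin{definition}[VC-dimension~\cite{VC-71}]
The \emph{VC-dimension} $d_0$ of $\V$ is the largest cardinality of a set $I$ with $|\V_{|_I}|=2^{|I|}$.
\end{definition}

\paragraph*{$\delta$-packing.}
The \emph{length} $\|\vv\|$ is the number of ones in $\vv$.
We denote by $\Delta(\uu,\vv)$ the set of indices at which $\uu$ and $\vv$ differ,
and by $\rho(\uu,\vv)=|\Delta(\uu,\vv)|$ their \emph{distance}.
A collection is \emph{$\delta$-separated} if all distances between its distinct members exceed $\delta$.
Let $\M(\delta,\V)$ be the maximum size of a $\delta$-separated subcollection of $\V$,
and let $\M(\delta,k,\V)$ be this maximum when only vectors of length at most $k$ may be used.

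\begin{theorem}[Packing Lemma~\cite{Haussler-95,Mat-99}]
\label{thm:packing}
If $\V$ has primal shatter dimension $d$, then $\M(\delta,\V)=O((n/\delta)^d)$ for every integer $1\le\delta\le n$.
\end{theorem}

Many geometric set systems have few short vectors~\cite{CS-89}.
Following Ezra~\cite{Ezra-shallow}, we say that $\V$ has the \emph{$(d,d_1)$ Clarkson-Shor property},
where $1\le d_1\le d$, with constant $C\ge1$, if for all $I\subseteq[n]$ and all integers $1\le\ell\le|I|$,
at most $C|I|^{d_1}\ell^{d-d_1}$ vectors of $\V_{|_I}$ have length at most $\ell$.
The Shallow Packing Lemma of~\cite{Ezra-shallow} bounds $\M(\delta,k,\V)$ for such systems.

\subparagraph*{Previous work.}
Dudley~\cite{Dudley-78} bounded packings with a random sample that separates all pairs of vectors.
This costs a polylogarithmic factor, which Haussler~\cite{Haussler-95} removed.
Chazelle~\cite{Chazelle-92} simplified Haussler's argument (see~\cite[Section~5.3]{Mat-99}).
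Kupavskii and Zhivotovskiy~\cite{KZ-20} later derived the bound from the error guarantee of the
one-inclusion prediction algorithm~\cite{HLW-94}; see also the recent account in~\cite{AHMW-26}.

Ezra~\cite{Ezra-shallow} proved the shallow version by combining Haussler's analysis with
$\varepsilon$-nets, relative approximations, a hypergeometric tail bound, and about $\log^*(n/\delta)$ rounds of improvement.
Dutta, Ezra, and Ghosh~\cite{DEG-16} published two proofs, one extending Haussler's and the other Chazelle's.
The simplest proof that we know of is due to Mustafa~\cite{Mustafa-16}, who deduces the lemma by Markov's inequality
from the main inequality in Chazelle's proof.
His deduction is very short, so nearly all the remaining work lies in that inequality,
whose proof we recall in Section~\ref{sec:prelim}.

\paragraph*{Our result.}
We prove the lemma directly from the definitions, in the following explicit form.
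All logarithms are to base $2$.

\begin{theorem}[Shallow Packing Lemma]
\label{thm:shallow}
Let $\V\subseteq\{0,1\}^n$ have the $(d,d_1)$ Clarkson-Shor property with constant $C$, and put $a=\log C+d\log(16d)$.
Then, for all integers $\delta\ge1$ and $\delta/2\le k\le n$,
$$
\M(\delta,k,\V)\le 4C(128a)^d\cdot\frac{n^{d_1}k^{d-d_1}}{\delta^d}.
$$
\end{theorem}

As in~\cite{Ezra-shallow}, the leading factor is determined by $d$ and the constant in the hypothesis.
The additional assumption $\delta\le n/2^{d_0+1}$ made there is not needed.
Theorem~\ref{thm:packing}, which we do not use, is the case $d_1=d$, $k=n$.

Several ideas in the proof come from earlier work.
Kupavskii and Zhivotovskiy~\cite{KZ-20} obtain Haussler's bound by learning the members of a packing from a sample,
and this link between learning and packing goes back to Benedek and Itai~\cite{BI-91}.
Double sampling is due to Vapnik and Chervonenkis~\cite{VC-71}; see also~\cite{HW-87}.
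Using a fresh sample inside the error region of an earlier hypothesis is the idea behind the majority-vote learners of
Simon~\cite{Simon-15} and Hanneke~\cite{Hanneke-16}, and the latter also recurses over geometrically growing samples.
Controlling the projected lengths by Markov's inequality is Mustafa's observation~\cite{Mustafa-16}.
The step that we have not found in work on packings is to choose the consistent vector \emph{nearest to the previous guess}.
This forces at least half of the new errors to be old errors, and it makes both graphs and votes unnecessary.

Section~\ref{sec:analysis} contains the proof.
In Section~\ref{sec:applications} we note that it also covers arbitrary bounds on the number of short vectors.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Overview of the earlier approach.}
This paragraph serves only for comparison.
Mustafa's proof starts from the inequality $|\V|\le2\EE[|\V_{|_I}|]$, where $\V$ is $\delta$-separated and
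$I$ is a random set of about $4d_0n/\delta$ indices.
To establish it, one first shows, by shifting or by induction on the coordinates, that the
\emph{unit distance graph} of a system of VC-dimension $d_0$ has at most $d_0$ times as many edges as vertices~\cite{HLW-94}.
One then extends this to graphs weighted by the multiplicities of projected vectors,
and estimates the total edge weight of a random projection a second time, by exposing one index last.
In~\cite{KZ-20} the last two steps are replaced by an orientation of small out-degree and a leave-one-out argument.
Either way, $d_0$ must also be bounded in terms of $d$.
None of these steps appears below.

\paragraph*{Two consequences of the Clarkson-Shor property.}
First, with $a$ as in Theorem~\ref{thm:shallow},
\begin{equation}
\label{eq:growth}
|\V_{|_I}|\le 2^{a+|I|/16}\qquad\mbox{for every } I\subseteq[n].
\end{equation}
Indeed, for $m=|I|\ge1$, the property with $\ell=m$ and the inequality $x\le2^x$ give
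$|\V_{|_I}|\le Cm^d=2^a\left(\frac{m}{16d}\right)^d\le2^{a+m/16}$.

Second, for real $m,\ell\ge0$, let $f(m,\ell)$ be the largest number of vectors of length at most $\ell$
in a projection $\V_{|_I}$ with $|I|\le m$.
Applying the property with the length bound $\min\{\lfloor\ell\rfloor,|I|\}$, we get
\begin{equation}
\label{eq:f}
f(m,\ell)\le Cm^{d_1}\ell^{d-d_1}\qquad\mbox{for all real } m,\ell\ge1.
\end{equation}
In both bounds the case $I=\emptyset$ is trivial, since that projection has at most one vector.

\paragraph*{Samples.}
A \emph{$p$-sample} is a random subset of $[n]$ that contains each index independently with probability $p$.

\section{The Analysis: Moving to the Nearest Consistent Vector}
\label{sec:analysis}

\subparagraph*{Overview of the approach.}
We regard $\vv\in\V$ as unknown and maintain a guess $\zz\in\{0,1\}^n$ for it.
When the coordinates of $\vv$ in a set $J$ are revealed, we replace $\zz$ by
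$$
N(\zz,J,\vv):=\mbox{the vector nearest to $\zz$ among all $\ww\in\V$ with $\ww_{|_J}=\vv_{|_J}$},
$$
breaking ties lexicographically.
If $\V$ is $\delta$-separated, we will see that, with constant probability, the guess reaches $\vv$
after $O(n/\delta)$ coordinates have been revealed.
The vectors recovered in this way have distinct projections, so we can count them by~(\ref{eq:f}).

The two lemmas below assume only that $\V$ satisfies~(\ref{eq:growth}) for some $a\ge1$.

\subsection{A Single Iteration}

\begin{lemma}[Contraction Lemma]
\label{lem:contraction}
Fix $\vv\in\V$ and $\zz\in\{0,1\}^n$.
Let $J$ be a $p$-sample, where $0<p\le1/2$, and let $\uu=N(\zz,J,\vv)$. Then
$$
\EE[\rho(\uu,\vv)]\le\frac{\rho(\zz,\vv)}{4}+\frac{2a}{p}.
$$
\end{lemma}

\begin{proof}
Let $A=\Delta(\zz,\vv)$ be the set of old errors, and let $B=A\cap\Delta(\uu,\vv)$ consist of those that $\uu$ repeats.
Since $\vv$ itself was a candidate for $\uu$,
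$$
|A|=\rho(\vv,\zz)\ \ge\ \rho(\uu,\zz)=|A|+\rho(\uu,\vv)-2|B| .
$$
Hence $\rho(\uu,\vv)\le2|B|$, and it suffices to show that $\EE[|B|]\le|A|/8+a/p$.

Generate $J$ by drawing a $2p$-sample $T$ and keeping each of its elements independently with probability $1/2$.
The set $B$ is determined by $J$ and is disjoint from $J$.
Given $J$, each index outside $J$ lies in $T$ with probability $p/(1-p)\ge p$. Therefore
\begin{equation}
\label{eq:ghost}
p\EE[|B|]\le\EE[|B\cap T|].
\end{equation}

Now condition on $T$ instead. This fixes the family
$\R=\{A\cap T\cap\Delta(\ww,\vv)\mid\ww\in\V\}$, which has $|\V_{|_{A\cap T}}|$ members.
Each $R\in\R$ is disjoint from $J$ with probability $2^{-|R|}$,
and $B\cap T$ is always one of the members disjoint from $J$. Thus, by~(\ref{eq:growth}),
$$
\EE\left[2^{|B\cap T|}\mid T\right]\le\sum_{R\in\R}2^{|R|}\cdot2^{-|R|}=|\R|\le2^{a+|A\cap T|/16}.
$$
Jensen's inequality gives $\EE[\,|B\cap T|\mid T\,]\le a+|A\cap T|/16$.
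Averaging over $T$, we obtain $\EE[|B\cap T|]\le a+p|A|/8$.
Together with~(\ref{eq:ghost}), this is the required bound on $\EE[|B|]$.
\end{proof}

\subsection{The Subsequent Iterations: Doubling the Sample}

Fix $0<p\le1$ and an integer $L\ge1$ with $2^L\ge n$, and put $p_j=2^{j-L}p$ for $0\le j\le L$.
Draw independent sets $J_0,\ldots,J_{L-1}$, where $J_j$ is a $p_j$-sample, and let $I$ be their union.
Using the same samples for all $\vv\in\V$, define
$$
\zz_0(\vv)={\bf 0},\qquad \zz_{j+1}(\vv)=N(\zz_j(\vv),J_j,\vv)\quad\mbox{for } 0\le j<L.
$$
Each index belongs to $I$ with probability at most $p_0+\cdots+p_{L-1}<p$.
The final guess $\zz_L(\vv)$ lies in $\V$ and, once the samples are fixed, it depends only on $\vv_{|_I}$.

\begin{lemma}
\label{lem:iteration}
For every $\vv\in\V$ and $0\le j\le L$, we have $\EE[\rho(\zz_j(\vv),\vv)]\le8a/p_j$.
\end{lemma}

\begin{proof}
For $j=0$ the distance is at most $n\le1/p_0$.
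Suppose that the bound holds for some $j<L$.
As $J_j$ is independent of $\zz_j(\vv)$ and $p_j\le1/2$, Lemma~\ref{lem:contraction} applies conditionally on $\zz_j(\vv)$, and gives
\[
\EE[\rho(\zz_{j+1}(\vv),\vv)]\le\frac14\cdot\frac{8a}{p_j}+\frac{2a}{p_j}=\frac{8a}{p_{j+1}}. \qedhere
\]
\end{proof}

\subparagraph*{Wrapping up.}
We now prove Theorem~\ref{thm:shallow}. Put $p=32a/\delta$. We claim that
\begin{equation}
\label{eq:main}
\M(\delta,k,\V)\le4f(4pn,4pk).
\end{equation}
If $p>1$, this follows from $\M(\delta,k,\V)\le f(n,k)$, so let $p\le1$.
Passing to a subcollection preserves~(\ref{eq:growth}) and does not increase $f$.
We may thus assume that $\V$ itself is nonempty and $\delta$-separated, and that its vectors have length at most $k$.

Run the process above, and call $\vv\in\V$ \emph{good} if
$$
\rho(\zz_L(\vv),\vv)\le\delta,\qquad |I|\le4pn,\qquad\mbox{and}\qquad\|\vv_{|_I}\|\le4pk .
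$$
The three left-hand sides have expectations at most $8a/p=\delta/4$, $pn$, and $pk$, respectively.
By Markov's inequality each condition fails with probability at most $1/4$, so $\vv$ is good with probability at least $1/4$.
Fix samples for which at least $|\V|/4$ vectors are good.

Since $\V$ is $\delta$-separated, every good $\vv$ equals $\zz_L(\vv)$, and is therefore determined by $\vv_{|_I}$.
The good vectors thus have distinct projections, of length at most $4pk$, onto a set of at most $4pn$ indices.
Hence $|\V|/4\le f(4pn,4pk)$, which proves~(\ref{eq:main}).

Finally, $n\ge k\ge\delta/2$ implies $4pn\ge4pk\ge1$, so~(\ref{eq:f}) yields
$$
\M(\delta,k,\V)\le4C(4pn)^{d_1}(4pk)^{d-d_1}=4C(128a)^d\cdot\frac{n^{d_1}k^{d-d_1}}{\delta^d}.
$$
Theorem~\ref{thm:shallow} follows. \hfill$\Box$

\medskip
\noindent{\bf Remark:}
The usual double-sampling argument pays for the logarithm of the number of projections onto all of $T$,
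which produces a factor $\log(n/\delta)$.
Because we move to the nearest consistent vector, only the projections onto $A\cap T$ matter.
By Lemma~\ref{lem:iteration}, this set has expected size at most $2p_j\cdot8a/p_j=16a$ in every iteration,
so no logarithm appears.

\section{Applications}
\label{sec:applications}

\subsection{Geometric Set Systems}

The applications in~\cite{Ezra-shallow} to halfspaces, balls, slabs, spanning trees, and discrepancy
rely on the statement of the Shallow Packing Lemma, and carry over unchanged.
For example, halfspaces over a point set in ${\mathbb R}^d$, $d\ge2$, have the $(d,\lfloor d/2\rfloor)$ Clarkson-Shor property~\cite{CS-89},
and so they satisfy $\M(\delta,k,\V)=O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil}/\delta^d)$ for $\delta/2\le k\le n$.

\subsection{Set Systems of Bounded VC-dimension}

The proof of~(\ref{eq:main}) used nothing about $\V$ except~(\ref{eq:growth}).
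It therefore also gives Mustafa's extension to arbitrary shallow-cell complexity~\cite{Mustafa-16}
and Haussler's bound in terms of $d_0$, with larger numerical constants.

\begin{corollary}
\label{cor:vc}
Let $\V$ have VC-dimension $d_0\ge1$, and let $1\le\delta,k\le n$ be integers. Then
$$
\M(\delta,k,\V)\le4f\left(\frac{640d_0n}{\delta},\frac{640d_0k}{\delta}\right)
\qquad\mbox{and}\qquad
\M(\delta,\V)\le4\left(\frac{640en}{\delta}\right)^{d_0}.
$$
\end{corollary}

\begin{proof}
The Sauer-Shelah Lemma~\cite{Sauer-72,Shelah-72} states that $|\V_{|_I}|\le\sum_{i\le d_0}\binom{|I|}{i}$.
This sum is at most $t^{-d_0}(1+t)^{|I|}\le t^{-d_0}e^{t|I|}$ for every $0<t\le1$.
Taking $t=1/32$ shows that~(\ref{eq:growth}) holds with $a=5d_0$, and then~(\ref{eq:main}) is the first bound.
Taking $t=d_0/m$ shows that $f(m,m)\le(em/d_0)^{d_0}$ for $m\ge d_0$,
so the second bound follows from the first with $k=n$.
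\end{proof}

\section{Concluding Remarks and Further Research}
\label{sec:conclusions}

Lemma~\ref{lem:iteration} is a statement about learning, and its error rate is known to be attainable,
both by the one-inclusion algorithm~\cite{HLW-94} and by recursive majority votes~\cite{Hanneke-16}.
Those algorithms solve a harder problem, in which the distribution of the points is unknown.
In a packing problem the distance $\rho$ is given in advance.
This lets us choose the nearest consistent vector, and reduces the analysis to Lemma~\ref{lem:contraction}.

We have not optimized the constants. Haussler's bound has $2e$ where Corollary~\ref{cor:vc} has $640e$,
and we do not know how much of this gap the present method can close.

\begin{thebibliography}{99}

\bibitem{AHMW-26}
N.~Alon, S.~Hanneke, S.~Moran, and T.~Waknine.
Uniform convergence at optimal rate and scale.
arXiv:2610.24336, 2026.

\bibitem{BI-91}
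G.~M. Benedek and A.~Itai.
Learnability with respect to fixed distributions.
\emph{Theoret. Comput. Sci.}, 86:377--389, 1991.

\bibitem{Chazelle-92}
B.~Chazelle.
A note on Haussler's packing lemma.
Manuscript, 1992.

\bibitem{CS-89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{Dudley-78}
R.~M. Dudley.
Central limit theorems for empirical measures.
\emph{Ann. Probab.}, 6:899--929, 1978.

\bibitem{DEG-16}
K.~Dutta, E.~Ezra, and A.~Ghosh.
Two proofs for shallow packings.
\emph{Discrete Comput. Geom.}, 56:910--939, 2016.

\bibitem{Ezra-shallow}
E.~Ezra.
Shallow packings in geometry.
arXiv:1412.5215, 2014.

\bibitem{Hanneke-16}
S.~Hanneke.
The optimal sample complexity of PAC learning.
\emph{J. Mach. Learn. Res.}, 17(38):1--15, 2016.

\bibitem{Haussler-95}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension.
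\emph{J. Combin. Theory Ser. A}, 69:217--232, 1995.

\bibitem{HLW-94}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Inform. and Comput.}, 115:248--292, 1994.

\bibitem{HW-87}
D.~Haussler and E.~Welzl.
$\varepsilon$-nets and simplex range queries.
\emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KZ-20}
A.~Kupavskii and N.~Zhivotovskiy.
When are epsilon-nets small?
\emph{J. Comput. System Sci.}, 110:22--36, 2020. Also arXiv:1711.10414.

\bibitem{Mat-99}
J.~Matou{\v s}ek.
\emph{Geometric Discrepancy: An Illustrated Guide}.
Springer, 1999.

\bibitem{Mustafa-16}
N.~H. Mustafa.
A simple proof of the shallow packing lemma.
\emph{Discrete Comput. Geom.}, 55:739--743, 2016. See also arXiv:1509.04020.

\bibitem{Sauer-72}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Shelah-72}
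S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary languages.
\emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{Simon-15}
H.~U. Simon.
An almost optimal PAC algorithm.
In \emph{Proc. 28th Conference on Learning Theory (COLT)}, 2015.

\bibitem{VC-71}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16:264--280, 1971.

\end{thebibliography}

\end{document}
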